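# Degenerations of derived equivalences between Calabi–Yau varieties

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$, and let $\mathcal X$ and $\mathcal Y$ be smooth projective families over $R$. An isomorphism of their generic fibres need not extend over $R$, but much of it survives in the limit. Matsusaka and Mumford [MM] showed that it specializes to a birational map if the special fibres are not ruled, and to an isomorphism if it also respects polarizations. In characteristic zero, Kontsevich and Tschinkel [KT] proved that birational generic fibres always have birational special fibres.

Much less is known if the generic fibres are only derived equivalent. Some condition on the canonical bundle is needed. The quadric surface degenerates both to itself and to the Hirzebruch surface $\mathbb F_2$, and these are not derived equivalent by [BO]. For trivial canonical bundle one is led to the following.

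**Question** *Suppose that $\omega_{\mathcal X/R}$ and $\omega_{\mathcal Y/R}$ are trivial. Does $D^b(X_K)\simeq D^b(Y_K)$ imply $D^b(X_0)\simeq D^b(Y_0)$?*

For isomorphic generic fibres this is a case of the conjecture that birational Calabi–Yau varieties are derived equivalent, which Bridgeland proved for complex threefolds [Br1]. Hu [Hu] proposed a specialization map for derived categories modulo semiorthogonal decompositions and studied K3 surfaces and abelian varieties. Morimura [Mo] treated the passage from the generic fibre to general closed fibres. It is also standard that the class of a Fourier–Mukai kernel specializes in $K$-theory. This identifies additive invariants of $X_0$ and $Y_0$, but it does not control the functors that induce the identification.

**The Question is not settled in this paper.** We prove that it has a positive answer up to direct summands. This holds in all dimensions and all characteristics, including mixed characteristic, and there is no assumption on the kernel.

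**Theorem 5.1** *Let $\mathcal X$ and $\mathcal Y$ be smooth projective over $R$, with trivial relative canonical bundles and geometrically connected fibres. Every equivalence $D^b(Y_K)\simeq D^b(X_K)$ specializes to a pair of functors*
$$\Phi_0:D^b(Y_0)\rightleftarrows D^b(X_0):\Psi_0$$
*which are left and right adjoint to each other, with split units and counits. In particular, each of the two categories is the category of modules over a separable monad on the other.*

Thus every limit of the equivalence is faithful, and every object of $D^b(X_0)$ is a direct summand of an object in its image. It follows that the special fibres have the same Rouquier dimension (5.2).

It is in fact enough to assume that one of the two families is smooth.

**Theorem 4.2** *Let $X_K$ have a smooth projective model with trivial relative canonical bundle, and let $Y_K$ be derived equivalent to $X_K$. Then every regular projective model of $Y_K$ with trivial relative canonical bundle is smooth over $R$.*

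The proof does not use monodromy, and nothing is assumed about the special fibre. Finally, we give a criterion for a limit to be an equivalence. Stability conditions take the place of the polarizations of [MM].

**Theorem 6.1** *If, for some stability conditions on $Y_0$ and $X_0$, the functor $\Phi_0$ changes phases by at most a constant $c<1/4$, then it is an equivalence.*

All three results come from two scalars attached to a pair of mutually adjoint kernels. These are the quantum dimensions of Carqueville and Runkel [CR]; see [CW] for the calculus of kernels on smooth projective varieties. That an invertible quantum dimension produces a separable algebra is taken from [CR], and the description by modules is due to Balmer, Dell'Ambrogio and Sanders [BDS]. The point added here is that, in a degeneration, both scalars lie in $R$ and are inverse to each other. They are therefore units, however the kernel is extended.

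## 2. Preparations

**2.1. Models.** A *model* is a regular, flat, projective $R$-scheme $\mathcal X$ whose generic fibre $X_K$ is smooth and geometrically connected. We write $X_0$ for the special fibre and $n$ for the relative dimension.

The ring $H^0(\mathcal X,\mathcal O)$ is a finite $R$-subalgebra of $K$, so it equals $R$. The structure morphism is a local complete intersection. Its dualizing complex is therefore $\omega_{\mathcal X}[n]$ for a line bundle $\omega_{\mathcal X}$. We call $\mathcal X$ a *Calabi–Yau model* if $\omega_{\mathcal X}\cong\mathcal O_{\mathcal X}$. No vanishing of $H^i(\mathcal O)$ is required.

**2.2. Kernels.** All functors are derived. Let $S$ be $R$ or a field over $R$, and let $X$ and $Y$ be flat projective $S$-schemes. Denote by $p$ and $q$ the projections of $X\times_SY$ to $X$ and $Y$. A *kernel* $E\in D_{qc}(X\times_SY)$ defines a functor
$$\Phi_E=p_*(E\otimes q^*(-)):D_{qc}(Y)\longrightarrow D_{qc}(X).$$
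Kernels form a bicategory under convolution $\circ$, with units $1_X=\mathcal O_{\Delta_X}$. By flatness, convolution and units commute with base change in $S$.

By [To, Thm. 8.9] (see also [BFN]), kernels are the same as $S$-linear continuous functors between the enhanced derived categories, and convolution corresponds to composition. An adjunction between such functors is therefore an adjunction of kernels: its unit and counit are morphisms of kernels and satisfy the triangle identities.

Now let $\mathcal X$ and $\mathcal Y$ be models of relative dimension $n$, and let $E$ be perfect. The functors $q^*$, $E\otimes-$ and $p_*$ have the right adjoints
$$q_*,\qquad E^\vee\otimes-,\qquad p^!=p^*(-)\otimes q^*\omega_{\mathcal Y}[n],$$
the last by Grothendieck duality. These adjunctions are $R$-linear, and all the functors are continuous. Hence $E$ has the right adjoint kernel
$$F=E^\vee\otimes q^*\omega_{\mathcal Y}[n],$$
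read as a kernel from $\mathcal X$ to $\mathcal Y$. The same formula shows that the right adjoint of $F$ is $E\otimes N$, where
$$N=p^*\omega_{\mathcal X}\otimes q^*\omega_{\mathcal Y}^{-1}.$$
We call $E$ *compatible* if $E\otimes N\cong E$. For Calabi–Yau models every perfect kernel is compatible.

**2.3. Extensions.** Equivalences between the generic fibres are assumed to be exact and $K$-linear. By Orlov's theorem [Or1], an equivalence $D^b(Y_K)\simeq D^b(X_K)$ has a kernel $E_K\in D^b(X_K\times Y_K)$. The two varieties then have the same dimension. By an *extension* of the equivalence we mean a perfect complex on $\mathcal X\times_R\mathcal Y$ that restricts to $E_K$.

Extensions exist if $\mathcal X$ is smooth over $R$. Indeed, $E_K$ extends to a bounded complex of coherent sheaves. The scheme $\mathcal X\times_R\mathcal Y$ is smooth over $\mathcal Y$, hence regular, so this complex is perfect.

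We shall use that a perfect kernel between smooth projective varieties over a field is zero if it induces the zero functor. To see this, apply the functor to the structure sheaves of closed points.

**2.4. Separable monads.** A monad $A$ is *separable* if its multiplication $A^2\to A$ has a section that is a map of $A$-bimodules. We need the following result from [BDS, §2].

*Let $\Phi:\mathcal C\to\mathcal D$ be left adjoint to $\Psi$, where $\mathcal C$ and $\mathcal D$ are idempotent complete additive categories. Suppose that the counit $\Phi\Psi\to\mathrm{id}$ has a natural section. Then $A=\Psi\Phi$ is separable, and $\Psi$ induces an equivalence between $\mathcal D$ and the category of $A$-modules in $\mathcal C$.*

Bounded derived categories of coherent sheaves are idempotent complete, so the result applies to them.

**2.5. Stability conditions.** Only the axioms of [Br2] are needed. A stability condition on $\mathcal D$ consists of a slicing $\mathcal P$ and a homomorphism $Z:K_0(\mathcal D)\to\mathbb C$ such that $Z(G)\in\mathbb R_{>0}\,e^{i\pi\varphi}$ for every non-zero $G\in\mathcal P(\varphi)$.

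Let $\mathcal P[s,t]$ be the category of objects whose Harder–Narasimhan factors have phases in $[s,t]$. An object $G$ lies in it if and only if
$$\operatorname{Hom}(\mathcal P(\varphi),G)=0\ \text{ for }\varphi>t,\qquad \operatorname{Hom}(G,\mathcal P(\varphi))=0\ \text{ for }\varphi<s.$$
So $\mathcal P[s,t]$ is closed under extensions and direct summands. If $t-s<1$, the central charges of the factors lie in a strictly convex cone. In that case $Z$ does not vanish on any non-zero object of $\mathcal P[s,t]$.

## 3. Limits of equivalences

An extension is far from unique, since it can be modified by any perfect complex supported on the special fibre. Most extensions are therefore not equivalences. Nevertheless, the following holds for all compatible ones.

**Theorem 3.1** *Let $\mathcal X$ and $\mathcal Y$ be models, and let $E$ be a compatible extension of an equivalence $D^b(Y_K)\simeq D^b(X_K)$. Then $F$ is both left and right adjoint to $E$. Both units are split monomorphisms, and both counits are split epimorphisms. In particular,*
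$$F\circ E\cong 1_{\mathcal Y}\oplus T,\qquad E\circ F\cong 1_{\mathcal X}\oplus T',$$
*where $T$ and $T'$ vanish on the generic fibres.*

*Proof:* By 2.2, the right adjoint of $E$ is $F$, and the right adjoint of $F$ is $E\otimes N\cong E$. Denote the units and counits by
$$\eta:1_{\mathcal Y}\to F\circ E,\qquad \varepsilon:E\circ F\to1_{\mathcal X},$$
$$\eta':1_{\mathcal X}\to E\circ F,\qquad \varepsilon':F\circ E\to1_{\mathcal Y}.$$
The kernel $1_{\mathcal Y}$ is a sheaf, so
$$\operatorname{End}(1_{\mathcal Y})=H^0(\mathcal Y,\mathcal O)=R,$$
and the same holds for $\mathcal X$. We obtain two elements
$$a=\varepsilon'\eta\in R,\qquad b=\varepsilon\eta'\in R.$$
It suffices to show that $ab=1$, for then all four morphisms split.

Convolution with $E$ gives morphisms
$$u=E\circ\eta,\quad u'=\eta'\circ E\ :\ E\longrightarrow E\circ F\circ E,$$
$$v=\varepsilon\circ E,\quad v'=E\circ\varepsilon'\ :\ E\circ F\circ E\longrightarrow E.$$
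The triangle identities and the $R$-linearity of convolution give
$$vu=v'u'=\mathrm{id}_E,\qquad v'u=a\cdot\mathrm{id}_E,\qquad vu'=b\cdot\mathrm{id}_E.$$

Now restrict to the generic fibres. The unit and counit of an adjunction involving an equivalence are isomorphisms of functors. By 2.3 their cones vanish as kernels. Thus $\eta,\eta',\varepsilon,\varepsilon'$ become isomorphisms over $K$, which also proves the assertion about $T$ and $T'$.

In particular $u'$ is invertible over $K$, with inverse $v'$. Hence
$$ba\cdot\mathrm{id}_{E_K}=v\,(u'v')\,u=vu=\mathrm{id}_{E_K}.$$
Since $E_K\neq0$, we get $ab=1$ in $K$, and therefore in $R$. $\square$

Compatible extensions also exist if the canonical bundles are torsion of order prime to the residue characteristic.

**Proposition 3.2** *Let $\mathcal X$ and $\mathcal Y$ be smooth models such that $\omega_{\mathcal X}^m$ and $\omega_{\mathcal Y}^m$ are trivial, where $m$ is invertible in $R$. Then every equivalence $D^b(Y_K)\simeq D^b(X_K)$ has a compatible extension, after replacing $R$ by a discrete valuation ring that dominates it in a finite extension of $K$.*

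*Proof:* Choose a trivialization of $N^m$. It makes $B=\bigoplus_{i=0}^{m-1}N^i$ an algebra. The corresponding morphism $\rho:\mathcal Z\to\mathcal X\times_R\mathcal Y$ is finite étale, and $\rho^*N$ is trivial.

Over $K$, the kernels $E_K$ and $F_K$ are inverse to each other. So $E_K$ is right adjoint to $F_K$, and uniqueness of adjoints gives an isomorphism
$$w:N\otimes E_K\longrightarrow E_K.$$
Its $m$-th iterate is a non-zero element $\lambda$ of $\operatorname{End}(E_K)=K$. After adjoining an $m$-th root of $\lambda$ and rescaling $w$, we may assume $\lambda=1$. The iterates of $w$ then make $E_K$ a $B$-module in the derived category.

The diagonal of $\rho$ is open and closed, so the counit $\rho^*\rho_*\to\mathrm{id}$ has a natural section. By 2.4, we have $E_K\cong\rho_*G_K$ for some $G_K\in D^b(Z_K)$. Extend $G_K$ to $G\in D^b(\mathcal Z)$ and put $E=\rho_*G$. This complex is perfect because $\mathcal X\times_R\mathcal Y$ is regular. It is compatible by the projection formula. $\square$

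## 4. Good reduction

The proof of 3.1 did not use smoothness over $R$. In fact smoothness is a consequence.

**Proposition 4.1** *Let $\mathcal X$ and $\mathcal Y$ be Calabi–Yau models. If some equivalence $D^b(Y_K)\simeq D^b(X_K)$ has an extension, then $\mathcal X$ and $\mathcal Y$ are smooth over $R$.*

*Proof:* The kernel $F\circ E$ is the direct image of a perfect complex under the flat projective morphism
$$\mathcal Y\times_R\mathcal X\times_R\mathcal Y\longrightarrow\mathcal Y\times_R\mathcal Y.$$
It is therefore perfect. By 3.1, its direct summand $\mathcal O_{\Delta_{\mathcal Y}}$ is perfect as well.

Let $\bar Y=Y_0\otimes_k\bar k$, and let $y\in\bar Y$ be a closed point. The sheaf $\mathcal O_{\Delta_{\mathcal Y}}$ is flat over the first factor. Its derived pull-back to $\{y\}\times\bar Y$ is therefore the skyscraper sheaf at $y$. So the residue field of $\mathcal O_{\bar Y,y}$ has finite projective dimension, and this ring is regular by the Auslander–Buchsbaum–Serre theorem.

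Thus both fibres of the flat morphism $\mathcal Y\to\operatorname{Spec}R$ are smooth. For $\mathcal X$, use $E\circ F$. $\square$

**Theorem 4.2** *Let $\mathcal X$ and $\mathcal Y$ be Calabi–Yau models with derived equivalent generic fibres. If $\mathcal X$ is smooth over $R$, then so is $\mathcal Y$.*

*Proof:* An extension exists by 2.3, so 4.1 applies. $\square$

Applied to the identity functor, 4.1 gives a criterion for a single model.

**Corollary 4.3** *A Calabi–Yau model $\mathcal Y$ is smooth over $R$ if and only if the structure sheaf of the diagonal of $Y_K$ is the restriction of a perfect complex on $\mathcal Y\times_R\mathcal Y$.* $\square$

**Example 4.4** The assumption on the canonical bundle cannot be dropped. Let $t$ be a uniformizer of $R$. The conic $\{xy=tz^2\}\subset\mathbb P^2_R$ is a regular model with singular special fibre. Its generic fibre is isomorphic to that of the smooth model $\mathbb P^1_R$.

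## 5. The special fibres

From now on $\mathcal X$ and $\mathcal Y$ are smooth models, and $E$ is a compatible extension of an equivalence between their generic fibres. By 2.3, such an $E$ exists for Calabi–Yau models. It also exists in the situation of 3.2. Let $E_0$ and $F_0$ be the derived restrictions of $E$ and $F$ to the special fibre, and let $\Phi_0$ and $\Psi_0$ be the associated functors.

**Theorem 5.1** *The functors $\Phi_0:D^b(Y_0)\to D^b(X_0)$ and $\Psi_0:D^b(X_0)\to D^b(Y_0)$ have the following properties.*

*i) They are left and right adjoint to each other, with split units and counits.*

*ii) They induce split injections on all Hom spaces. Every object of the target category is a direct summand of an object in the image.*

*iii) The monads $A=\Psi_0\Phi_0$ and $A'=\Phi_0\Psi_0$ are separable, and*
$$D^b(X_0)\simeq \operatorname{Mod}_A\big(D^b(Y_0)\big),\qquad D^b(Y_0)\simeq \operatorname{Mod}_{A'}\big(D^b(X_0)\big).$$

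*Proof:* The adjunctions and splittings of 3.1 are identities between morphisms of kernels. They are preserved by base change to $k$, which proves *i)*.

Under the adjunction
$$\operatorname{Hom}(\Phi_0G,\Phi_0H)=\operatorname{Hom}(G,\Psi_0\Phi_0H),$$
the map induced by $\Phi_0$ is composition with the unit $H\to\Psi_0\Phi_0H$. Hence it is split injective. Since the counit splits, every $M\in D^b(X_0)$ is a direct summand of $\Phi_0\Psi_0M$. The same arguments apply to $\Psi_0$, and this proves *ii)*.

Assertion *iii)* follows from *i)* and 2.4. $\square$

The Rouquier dimension of a triangulated category is the least $d$ such that every object can be built from one fixed object by finite sums, shifts, direct summands and at most $d$ cones [Ro]. Orlov conjectured that for a smooth variety it equals the dimension of the variety [Or2].

**Corollary 5.2** *The categories $D^b(X_0)$ and $D^b(Y_0)$ have the same Rouquier dimension. In particular, Orlov's conjecture holds for $X_0$ if and only if it holds for $Y_0$.*

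*Proof:* Suppose that $G$ generates $D^b(Y_0)$ with at most $d$ cones, and let $M\in D^b(X_0)$. Then $\Phi_0\Psi_0M$ is built from $\Phi_0G$ with at most $d$ cones. So is its direct summand $M$. This proves one inequality, and the other follows by symmetry. $\square$

One can also regard $E_0$ as a family of complexes $E_y=\Phi_0(k(y))$ on $X_0$. This family is infinitesimally non-degenerate at every point.

**Corollary 5.3** *For every $y\in Y_0(k)$, the homomorphism of graded algebras*
$$\textstyle\bigwedge^*T_yY_0=\operatorname{Ext}^*(k(y),k(y))\longrightarrow\operatorname{Ext}^*(E_y,E_y)$$
*is injective. In particular, so is the Kodaira–Spencer map.* $\square$

## 6. Application to stability conditions

By 3.1, the functor $\Phi_0$ is an equivalence exactly when the restrictions $T_0$ and $T_0'$ of $T$ and $T'$ vanish. Their classes in $K$-theory always vanish, and a stability condition can turn this into the vanishing of the objects.

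**Theorem 6.1** *Let $(\mathcal P,Z)$ and $(\mathcal Q,W)$ be stability conditions on $D^b(Y_0)$ and $D^b(X_0)$. Suppose that, for some $0\le c<1/4$,*
$$\Phi_0(\mathcal P(\varphi))\subset\mathcal Q[\varphi-c,\varphi+c]\qquad\text{for all }\varphi\in\mathbb R.$$
*Then $E$ is an invertible kernel over $R$. In particular, $\Phi_0$ is an equivalence.*

We need the following lemma.

**Lemma 6.2** *The class of $T_0$ in $K_0(Y_0\times Y_0)$ is zero, and so is the class of $T_0'$ in $K_0(X_0\times X_0)$.*

*Proof:* Let $i:Y_0\times Y_0\to\mathcal Y\times_R\mathcal Y$ be the inclusion. The cohomology sheaves of $T$ are coherent and vanish on the generic fibre. They therefore have finite filtrations with quotients of the form $i_*G$. Since $i$ is the inclusion of a principal Cartier divisor,
$$[i^*i_*G]=[G]-[G]=0.$$
The argument for $T'$ is the same. $\square$

**Proof of 6.1:** We first show that $\Psi_0$ satisfies the same bound. Let $M\in\mathcal Q(\varphi)$ and $G\in\mathcal P(\psi)$. The two adjunctions give
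$$\operatorname{Hom}(G,\Psi_0M)=\operatorname{Hom}(\Phi_0G,M)=0\qquad\text{if }\psi>\varphi+c,$$
$$\operatorname{Hom}(\Psi_0M,G)=\operatorname{Hom}(M,\Phi_0G)=0\qquad\text{if }\psi<\varphi-c.$$
By 2.5, this means $\Psi_0M\in\mathcal P[\varphi-c,\varphi+c]$.

Now let $G\in\mathcal P(\varphi)$. Applying $\Psi_0$ to the Harder–Narasimhan filtration of $\Phi_0G$, we find
$$G\oplus\Phi_{T_0}(G)\cong\Psi_0\Phi_0G\in\mathcal P[\varphi-2c,\varphi+2c].$$
The summand $\Phi_{T_0}(G)$ lies in the same subcategory. The interval has length $4c<1$, and $Z(\Phi_{T_0}(G))=0$ by 6.2. Hence $\Phi_{T_0}(G)=0$ by 2.5.

Every object is an iterated extension of semistable ones, so $\Phi_{T_0}=0$. By 2.3 we get $T_0=0$. The complex $T$ is supported on the special fibre, so $T=0$ by Nakayama's lemma. Interchanging $\Phi_0$ and $\Psi_0$ gives $T'=0$. Thus $F$ is inverse to $E$. $\square$

**Remarks 6.3** *i)* If $Y_0$ carries a stability condition, the criterion is also necessary: transport the stability condition by the equivalence and take $c=0$. For the existence of stability conditions on projective varieties and in families, see [L+].

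*ii)* To answer the Question by this method, one would have to choose the generic equivalence and its extension so that the bound of 6.1 holds. We do not know whether this is always possible.
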